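\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\snr}{\mathrm{SNR}}
\newcommand{\sbm}{\mathrm{SBM}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Detection in the general stochastic block model: a short proof of achievability, short walks, and fresh edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Decelle et al.\ conjectured that communities in the sparse stochastic block model can be detected efficiently above the Kesten-Stigum (KS) threshold, for any number of communities. Abbe and Sandon proved this for general block models, in time $O(n\log n)$, by a delicate analysis of walks of logarithmic length.

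This paper gives a short and self-contained proof of the same guarantee. The algorithm is a linearized belief propagation in which one step out of about $\sqrt{\ln n}$ is taken on a fresh set of held-out edges, a schedule that Abbe and Sandon suggested without analysis. After a fresh step, the noise sees only the Frobenius norm of a matrix of short nonbacktracking walks, and this norm is given by a computation on a tree. The proof uses first and second moments only. It needs no trace method, no control of tangles, and no bound on the spectrum of a random matrix.
\end{abstract}

\section{Introduction}

The stochastic block model (SBM) is the basic model of a random graph with hidden communities. In its symmetric form $\sbm(n,k,a,b)$, each of $n$ vertices receives one of $k$ labels uniformly at random. Two vertices are then joined with probability $a/n$ if their labels agree, and $b/n$ if they differ. Much of the work on this model was driven by a prediction from statistical physics \cite{DKMZ}.

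\begin{conjecture}\label{conj}
For every $k\ge2$, if $(a-b)^2>k(a+(k-1)b)$, then a polynomial-time algorithm finds, with high probability, a labelling positively correlated with the hidden one.
\end{conjecture}

The case $k=2$ was settled in \cite{Mas,MNS}. Abbe and Sandon \cite{AS} proved the conjecture for all $k$. Their main theorem covers arbitrary community sizes and connection probabilities, with running time $O(n\log n)$.

A random initial guess has correlation about $n^{-1/2}$ with the communities, so it has to be amplified for order $\log n$ steps. Walks of that length intersect themselves in many ways, and most of the proof in \cite{AS} is spent on these intersections. We show that such walks never need to be examined.

\subsection{Our results}

This paper contains the following.
\begin{enumerate}
\item A proof that detection is solvable in time $O(n\log n)$ in every SBM above the KS threshold (Theorem \ref{main}). Communities may have unequal sizes and degrees, and eigenvalues may be repeated or negative. All these cases are treated at once.
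\item A description of what the algorithm computes. It applies a product of sparse matrices to a Gaussian vector, and this product is close in Frobenius norm to an explicit matrix of rank at most $k$ (Lemma \ref{prop}).
\end{enumerate}
Apart from linear algebra, the proof of Theorem \ref{main} uses only the inequalities of Markov and Chebyshev and the boundedness of the Gaussian density.

\subsection{Related literature}\label{related}

The proofs in \cite{MNS,AS} estimate moments of nonbacktracking walks of logarithmic length. A second route goes through the spectrum of the nonbacktracking operator, proposed in \cite{redemption} and determined in \cite{BLM,SM} by high trace moments over tangle-free paths. Recent recovery results based on the Bethe Hessian \cite{MRW,DM1,DM2,HHMRS} take that spectral theorem as an input. The simplest earlier analysis that we know is by Hopkins and Steurer \cite{HS}. They use self-avoiding walks, evaluated by color coding, and give up near-linear running time in exchange for an easier moment calculation.

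The closest work is \cite{AS} itself. The Gaussian initialization, the holding out of edges, the cancellation of unwanted eigenvalues and the randomized rounding all come from there. Moreover, Section 3.8 (``Alternatives'') of its arXiv version proposes to send the walk periodically through separate edge sets, as a way to leave tangles. No analysis is given there.

Power iteration with a fresh subsample at every step is due to Korada, Montanari and Oh \cite{KMO} and to Feldman, Perkins and Vempala \cite{FPV}. The guarantee in \cite{FPV} requires logarithmic average degree. Orienting edges at random to obtain independent matrix entries is a known device, see \cite{BCN}. Our tree computation is the second moment calculation of Kesten and Stigum \cite{KS}, versions of which appear in \cite{Mas,BLM,MRW}.

What is new here is the analysis. The fresh steps reduce the whole problem to three local estimates, and short walks on the remaining edges more than repay the cost of subsampling.

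\section{Results}

\begin{definition}
Let $p\in(0,1)^k$ be a probability vector and $Q$ a symmetric $k\times k$ matrix with nonnegative entries. Under $\sbm(n,p,Q/n)$, the labels $\sigma_v$, $v\in[n]$, are i.i.d.\ with law $p$. Given the labels, each pair $\{u,v\}$ is independently an edge of $G$ with probability $Q_{\sigma_u\sigma_v}/n$. We write $\Omega_i=\{v:\sigma_v=i\}$.
\end{definition}

\begin{definition}[\cite{AS}]
An algorithm that maps $G$ to a set $U\subseteq[n]$ \emph{solves detection} if there is a constant $\e>0$ such that, with probability $1-o(1)$, some $i,j\in[k]$ satisfy
\[
\frac{|\Omega_i\cap U|}{|\Omega_i|}-\frac{|\Omega_j\cap U|}{|\Omega_j|}>\e .
\]
\end{definition}

\subsection{Achieving the KS threshold efficiently}

Let $P=\diag(p)$. List the distinct eigenvalues of $PQ$ as $\lambda_1,\dots,\lambda_h$ by nonincreasing absolute value, with the Perron eigenvalue first, and put $\snr=\lambda_2^2/\lambda_1$. As in \cite{AS}, the algorithm is given these eigenvalues, and arithmetic operations and random draws have unit cost.

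\begin{theorem}\label{main}
If $\lambda_2^2>\lambda_1$, then for every large enough constant $c$ the algorithm $\mathrm{LNP}$ below solves detection in $\sbm(n,p,Q/n)$. Its running time is $O((n+|E(G)|)\log n)$, which is $O(n\log n)$ both in expectation and with high probability.
\end{theorem}

\begin{corollary}\label{cor}
Conjecture \ref{conj} holds, with running time $O(n\log n)$.
\end{corollary}

\begin{remark}
The hypothesis, the notion of success and the running time are those of Theorem 1 in \cite{AS}. The algorithm that achieves them is the layered variant of their acyclic belief propagation (ABP), and we make no claim about the original schedule of ABP. The information-theoretic bound of \cite{AS} is a separate theorem and is not treated here.
\end{remark}

\subsubsection{Layered Nonbacktracking Propagation (LNP) Algorithm}

A walk $v_0,\dots,v_j$ is \emph{nonbacktracking} if $v_{i+2}\ne v_i$ for all $i$.

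\medskip\noindent
$\mathrm{LNP}(G,c,(\lambda_1,\dots,\lambda_h))$:
\begin{enumerate}
\item Initialize:
\begin{enumerate}
\item Set $\gamma=(1-1/\snr)/2$, $d=(1-\gamma)\lambda_1$, $\mu=(1-\gamma)\lambda_2$ and $\rho=d/\mu^2$. Note that $\rho=2/(1+\snr)<1$. Set
\[
\ell=\lceil\sqrt{\ln n}\,\rceil,\qquad L=\ell+h-1,\qquad K=\lceil 2\ell/\ln(1/\rho)\rceil,\qquad \eta=\gamma/(2K).
\]
\item Independently, put each edge of $G$ in a graph $G_0$ with probability $1-\gamma$. Give each remaining edge a uniform orientation and a uniform layer $t\in[K]$. Let $A_t(u,v)=1$ if the arc $(u,v)$ is in layer $t$, and $A_t(u,v)=0$ otherwise.
\item Let $W_j(u,v)$ be the number of nonbacktracking walks of length $j$ from $u$ to $v$ in $G_0$. Define the symmetric matrix $W=\sum_{j=\ell}^L\varphi_jW_j$, where
\[
\varphi(z)=\sum_{j=\ell}^L\varphi_jz^j=\Big(\frac z\mu\Big)^{\ell}\prod_{i\ne2}\frac{z-(1-\gamma)\lambda_i}{\mu-(1-\gamma)\lambda_i}.
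\]
\end{enumerate}
\item Propagate: draw $g\sim N(0,I_n)$, and compute
\[
x_0=Wg,\qquad x_t=\frac1{\eta\lambda_2}\,WA_tx_{t-1}\quad(1\le t\le K).
\]
\item Assign: let $y=\sqrt n\,x_K/\|x_K\|$, or $y=0$ if $x_K=0$. Independently, put each vertex $v$ in $U$ with probability $\frac12+\frac{[y(v)]_c}{2c}$, where $[\,\cdot\,]_c$ is truncation to $[-c,c]$. Return $U$.
\end{enumerate}

The matrix $W$ is never formed. To compute $Wx$, start from $W_0x=x$ and $m^{(0)}=0$, and pass messages along the edges of $G_0$:
\begin{equation}\label{msg}
m^{(j+1)}_{u\to v}=(W_jx)(u)-m^{(j)}_{v\to u},\qquad (W_{j+1}x)(v)=\sum_{u\sim v}m^{(j+1)}_{u\to v}.
\end{equation}
By induction, $m^{(j)}_{u\to v}$ is the sum of $x(v_0)$ over the nonbacktracking walks $v_0,\dots,v_j$ whose last step is $u\to v$.

\section{Achieving the KS threshold: proof technique}

\subsection{Amplifying with short walks}

Consider a vector whose entry at $v$ is $f(\sigma_v)$, where $f$ is an eigenvector of $QP$ for $\lambda_2$. Summing over nonbacktracking walks of length $\ell$ multiplies this signal by about $\mu^\ell$. The same sum multiplies the squared norm of independent noise by about $d^\ell$. The ratio of signal energy to noise energy thus improves by $\rho^{-\ell}$. The product in the definition of $\varphi$ cancels the other eigenvalues.

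This gain cannot simply be iterated. After one application of $W$ the noise depends on $G_0$, and it might line up with a direction in which $W$ is large.

\subsection{Refreshing the noise}

A fresh layer removes the dependence. For any $x$ computed so far, $A_tx$ is a function of the labels plus a centered vector whose coordinates are independent and have variance $O(\eta\|x\|^2/n)$. The mean square effect of $W$ on such noise is controlled by $\|W\|_F$, whatever the operator norm of $W$ may be. A layer holds only a fraction $\gamma/K$ of the edges, so this step costs a factor $O(K)$ in the signal-to-noise ratio.

The choice $\ell\approx\sqrt{\ln n}$ meets three needs. The gain $\rho^{-\ell}$ dwarfs the loss $K=O(\ell)$. The $K$ rounds together gain a factor of at least $n$, using $O(\log n)$ steps. Finally, $\ell^{O(\ell)}=n^{o(1)}$, so the ways in which short walks can intersect may be counted crudely.

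\section{Open problems}

\noindent{\bf A single edge set.} Our argument relies on the layers. We do not know an equally short analysis of the iteration that uses the same edges at every step.

\medskip\noindent{\bf Linear time.} The factor $\log n$ comes from amplifying an initial correlation of order $n^{-1/2}$. It would be interesting to know whether it can be avoided throughout the KS regime.

\section{Proofs}

Throughout, $n$ is large and $q=\max_{i,j}Q_{ij}$. The letter $C$ denotes constants that may change from line to line. These constants, and all asymptotic notation, depend only on $p$ and $Q$. We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm.

The matrix $QP=(PQ)^\top$ is self-adjoint for the inner product $\langle f,f'\rangle_p=\sum_ip_if(i)f'(i)$ on $\R^k$. Fix an orthonormal eigenbasis $f_1,\dots,f_k$, with eigenvalues $\nu_1,\dots,\nu_k$, so that
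\begin{equation}\label{Q}
Q_{ij}=\sum_{s}\nu_sf_s(i)f_s(j).
\end{equation}
For $f\in\R^k$, define $\hat f\in\R^n$ by $\hat f(v)=f(\sigma_v)/\sqrt n$. Let $\Phi$ be the $n\times k$ matrix with columns $\hat f_1,\dots,\hat f_k$. Let $J$ be the diagonal $k\times k$ matrix with $J_{ss}=1$ if $\nu_s=\lambda_2$, and $J_{ss}=0$ otherwise.

\subsection{Achieving the KS threshold}

The layers are disjoint, and hence slightly dependent. In the \emph{independent model}, $\sigma$ has the same law as before, and given $\sigma$ all of the following events are independent:
\begin{itemize}
\item $\{u,v\}$ is an edge of $G_0$, with probability $(1-\gamma)Q_{\sigma_u\sigma_v}/n$, for each pair $u\ne v$;
\item $A_t(u,v)=1$, with probability $\eta Q_{\sigma_u\sigma_v}/n$, for each $t\in[K]$ and each ordered pair $(u,v)$, including $u=v$.
\end{itemize}
The rest of the algorithm is run unchanged. We deduce the theorem from three lemmas, which are proved afterwards.

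\begin{lemma}[Independence]\label{indep}
If the algorithm fails with probability $o(1)$ in the independent model, then it fails with probability $o(1)$ in the SBM.
\end{lemma}

\begin{lemma}[Local estimates]\label{local}
With probability $1-o(1)$ over $(\sigma,G_0)$,
\begin{equation}\label{three}
\|\Phi^\top W\Phi-J\|\le Cn^{-1/3},\qquad \|W\Phi\|_F\le C,\qquad \|W\|_F^2\le Cn\rho^{\ell}.
\end{equation}
\end{lemma}

\begin{lemma}[Propagation]\label{prop}
In the independent model, uniformly over all $(\sigma,G_0)$ satisfying \eqref{three},
\[
\E\big[\,\|x_K-W\Phi J\Phi^\top Wg\|^2\;\big|\;\sigma,G_0\big]=o(1).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{indep} we may work in the independent model. Condition on $(\sigma,G_0)$ satisfying \eqref{three} and $\big||\Omega_i|/n-p_i\big|\le n^{-1/3}$ for all $i$. This event has probability $1-o(1)$. Put
\[
\zeta=J\Phi^\top Wg,\qquad w=\sum_s\zeta_sf_s .
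\]
Then $w$ lies in the $\lambda_2$-eigenspace of $QP$, $\|w\|_p=\|\zeta\|$, and $\Phi\zeta=\hat w$.

Choose $s$ with $J_{ss}=1$. The coordinate $\zeta_s=\langle W\hat f_s,g\rangle$ is a centered Gaussian with standard deviation
\[
\|W\hat f_s\|\ge\langle\hat f_s,W\hat f_s\rangle/\|\hat f_s\|\ge1/C .
\]
Hence $\pp(\|w\|_p\le t)\le Ct$ for all $t>0$. Together with Lemma \ref{prop} and Markov's inequality, this shows that with probability $1-o(1)$ we have $w\ne0$ and
\[
\|x_K-W\hat w\|=o(\|w\|_p).
\]

Assume this event. The second bound in \eqref{three} gives $\|x_K\|\le C\|w\|_p$. The first gives $\langle\hat f,W\hat w\rangle=\langle f,w\rangle_p+o(\|w\|_p)$ for each fixed $f\in\R^k$. Taking $f$ to be the indicator of $i$, we obtain
\begin{equation}\label{means}
\frac1{|\Omega_i|}\sum_{v\in\Omega_i}\sqrt n\,x_K(v)=w(i)+o(\|w\|_p).
\end{equation}
Since $\lambda_2\ne\lambda_1$, the vector $w$ is orthogonal to a nonzero, nonnegative Perron eigenvector of $QP$. Therefore $\min w\le0\le\max w$, and
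\[
\max w-\min w\ge\max_i|w(i)|\ge\|w\|_p .
\]
Dividing \eqref{means} by $\|x_K\|$, we find two communities on which the averages of $y$ differ by at least a constant $\beta>0$.

It remains to round. We have $|y(v)-[y(v)]_c|\le y(v)^2/c$ and $\sum_vy(v)^2=n$. Truncation thus moves each community average by at most $2/(c\min_ip_i)$, which is at most $\beta/4$ once $c\ge8/(\beta\min_ip_i)$. Given $y$, the expected fractions of the two communities placed in $U$ then differ by at least $\beta/(4c)$, and each fraction has variance $O(1/n)$. By Chebyshev's inequality, detection holds with $\e=\beta/(8c)$.

The algorithm performs $(K+1)L=O(\log n)$ steps of \eqref{msg} and $K$ multiplications by a layer. Each costs $O(n+|E(G)|)$, as do the splitting and the rounding. Finally, $|E(G)|$ is dominated by a binomial variable of mean at most $qn/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
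If $b>0$, then $\lambda_1=(a+(k-1)b)/k$ and $\lambda_2=(a-b)/k$ are distinct, and Theorem \ref{main} applies. If $b=0$, the hypothesis reads $a>k$, so each community is a supercritical Erd\H{o}s--R\'enyi graph. With high probability the largest component of $G$ has linear size \cite{ER}, and it lies in one community, so it solves detection. In both cases, give one label to $U$ and another to its complement. Identifying these labels with $i$ and $j$ classifies correctly a fraction at least $(1+\e)/k-o(1)$ of the vertices.
\end{proof}

\subsubsection{Making the layers independent}

\begin{proof}[Proof of Lemma \ref{indep}]
Fix $\sigma$ and an outcome $\omega=(G_0,A_1,\dots,A_K)$ of the splitting with at most $qn$ edges in total. A pair $\{u,v\}$ has $2K+1$ slots, one in $G_0$ and two in each layer. Each slot has the same probability of being occupied in the two models, and these probabilities add up to $\pi=Q_{\sigma_u\sigma_v}/n$.

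In the SBM, all slots of the pair are empty with probability $1-\pi$. In the independent model this has probability at least $1-\pi$. The event that a given slot is the only occupied one is at least $1-\pi$ times as likely in the independent model as in the SBM. Also, a given vertex carries no loop in the independent model with probability at least $1-q/n$. Multiplying over pairs and vertices,
\[
\pp_{\rm ind}(\omega\mid\sigma)\ge(1-q/n)^{qn+n}\,\pp(\omega\mid\sigma)\ge\pp(\omega\mid\sigma)/C .
\]
The remaining randomness is the same in both models. Every event $\mathcal B$ therefore satisfies $\pp(\mathcal B)\le C\,\pp_{\rm ind}(\mathcal B)+\pp(|E(G)|>qn)$, and the last term is $o(1)$.
\end{proof}

\subsubsection{Counting short walks}

Let $H$ be a connected simple graph with at most $2L$ edges. Attach to each vertex $u$ of $H$ a function $\phi_u:[k]\to[-B,B]$, where $B$ is a constant. Define
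\[
X_H=\frac1n\sum_{\iota}\ \prod_{u\in V(H)}\phi_u(\sigma_{\iota(u)})\prod_{uv\in E(H)}\one\{\iota(u)\iota(v)\in E(G_0)\},
\]
where $\iota$ ranges over injective maps $V(H)\to[n]$. With $\xi_u$ i.i.d.\ of law $p$, define also
\[
\tau_H=\E\Big[\prod_{u\in V(H)}\phi_u(\xi_u)\prod_{uv\in E(H)}(1-\gamma)Q_{\xi_u\xi_v}\Big].
\]

\begin{lemma}\label{count}
Uniformly in $H$ and the $\phi_u$, we have $\E\big(X_H-\tau_H\one\{H\text{ is a tree}\}\big)^2\le n^{-1+o(1)}$.
\end{lemma}

\begin{proof}
Let $H$ have $r$ vertices and $e$ edges. Then $|\tau_H|\le C^\ell=n^{o(1)}$ and
\[
\E X_H=\frac{n(n-1)\cdots(n-r+1)}{n^{e+1}}\,\tau_H .
\]
The fraction is $1-O(\ell^2/n)$ if $H$ is a tree, and at most $1/n$ otherwise. So it suffices to bound the variance.

Two summands whose maps $\iota,\iota'$ have disjoint images are independent. Classify the other pairs by the set $\{(u,u'):\iota(u)=\iota'(u')\}$. There are at most $(r+1)^r=n^{o(1)}$ classes. Within a class, the two copies of $H$ form a connected graph with a fixed number $e'\le2e$ of edges, and hence with at most $e'+1$ vertices. The class thus contains at most $n^{e'+1}$ pairs, each with covariance at most $2B^{2r}(q/n)^{e'}$. Summing gives $\Var(nX_H)\le n^{1+o(1)}$.
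\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Let $T=(1-\gamma)QP$, which has norm $d$ for $\langle\cdot,\cdot\rangle_p$. Let $\Pi$ be the orthogonal projection onto its $\mu$-eigenspace. By the choice of $\varphi$ we have $\varphi(T)=\Pi$ and $|\varphi_j|\le C|\mu|^{-\ell}$. In particular $|\varphi_j|\le C$, because $|\mu|\le d<\mu^2$ forces $|\mu|>1$.

Fix $f,f'\in\{f_1,\dots,f_k\}$ and expand the three quantities
\[
\langle\hat f,W\hat f'\rangle,\qquad\|W\hat f\|^2,\qquad\|W\|_F^2/n .
\]
Each is $1/n$ times a weighted sum over nonbacktracking walks of length at most $L$. The first sum is over single walks, the second over pairs with a common start, and the third over pairs with a common start and a common end.

Group the terms by their \emph{pattern}, which records the lengths of the walks and which positions hold the same vertex. There are at most $(2L+2)^{2L+4}=n^{o(1)}$ patterns. A pattern contributes $\varphi_jX_H$ or $\varphi_j\varphi_{j'}X_H$, where $j,j'$ are the lengths and $H$ is the connected graph traced by the walks. Apply Lemma \ref{count}, the triangle inequality in $L^2$, and Markov's inequality. With probability $1-o(1)$, each quantity is within $n^{-1/3}$ of the value obtained by keeping only the tree patterns and replacing $X_H$ by $\tau_H$. We compute these three values, using that a nonbacktracking walk in a tree is a path.

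\emph{One walk.} There is one tree pattern for each length, and the value is
\[
\sum_j\varphi_j\langle f,T^jf'\rangle_p=\langle f,\Pi f'\rangle_p .
\]
This is the corresponding entry of $J$, which proves the first bound.

\emph{Two walks with a common start.} The paths share their first $i$ steps and do not meet again. So $H$ consists of three legs of lengths $i$, $j-i$ and $j'-i$, joined at one vertex. Conditioning on the label of that vertex, the value is
\[
\sum_{i=0}^L\ \sum_{j,j'\ge i}\varphi_j\varphi_{j'}\big\langle T^i\one,\,(T^{j-i}f)(T^{j'-i}f)\big\rangle_p=\sum_{i=0}^L\big\langle T^i\one,\,(\psi_i(T)f)^2\big\rangle_p ,
\]
where products of vectors are entrywise and $\psi_i(z)=\sum_{j\ge i}\varphi_jz^{j-i}$. For $i\le\ell$ we have $\psi_i(z)=\varphi(z)/z^i$, and so $\psi_i(T)=\mu^{-i}\Pi$. For $\ell<i\le L$, the polynomial $\psi_i$ has degree less than $h$ and coefficients $O(|\mu|^{-\ell})=O(|\mu|^{-i})$. In both cases the $i$-th term is $O(d^i\mu^{-2i})=O(\rho^i)$. Since $\rho<1$, the sum is bounded, which proves the second bound.

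\emph{Two walks with a common start and end.} In a tree the two paths coincide, so the value is
\[
\sum_{j=\ell}^L\varphi_j^2\langle\one,T^j\one\rangle_p\le C\mu^{-2\ell}d^{\ell}=C\rho^\ell .
\]
As $n^{-1/3}=o(\rho^\ell)$, this proves the third bound.
\end{proof}

\subsubsection{Bounding the variance of the iteration}

\begin{proof}[Proof of Lemma \ref{prop}]
All expectations are conditional on $(\sigma,G_0)$. Let $D=\diag(\nu_1,\dots,\nu_k)/\lambda_2$, so that $DJ=JD=J$. By \eqref{Q},
\[
\frac{A_t}{\eta\lambda_2}=\Phi D\Phi^\top+N_t ,
\]
where the entries of $N_t$ are independent and centered, with variance at most $\kappa/n$ for $\kappa=q/(\eta\lambda_2^2)=O(\ell)$. The matrix $N_t$ is independent of $g,N_1,\dots,N_{t-1}$, and hence of $x_{t-1}$. So for any fixed matrix $M$ with columns $M_u$,
\begin{equation}\label{fresh}
\E\|MN_tx_{t-1}\|^2=\sum_{u,v}\Var(N_t(u,v))\,\|M_u\|^2\,\E\,x_{t-1}(v)^2\le\frac\kappa n\|M\|_F^2\,\E\|x_{t-1}\|^2 .
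\end{equation}

Put $z_t=\Phi^\top x_t$ and $R=\Phi^\top W\Phi D$. The iteration reads
\begin{align}
x_t&=W\Phi Dz_{t-1}+WN_tx_{t-1},\label{x}\\
z_t&=Rz_{t-1}+\Phi^\top WN_tx_{t-1}.\label{z}
\end{align}
By \eqref{three}, $\|R-J\|\le Cn^{-1/3}$. Since $J$ is an orthogonal projection and $K=O(\ell)$, it follows that $\|R^t-J\|=o(1)$ uniformly for $1\le t\le K$.

Let $\delta=\rho^{\ell/2}$. Then $\kappa\delta=o(1)$, and the choice of $K$ gives $\delta^K\le e^{-\ell^2}\le1/n$. By \eqref{three}, both $\|W\|_F^2$ and $\kappa\|W\|_F^2$ are at most $\delta n$. Write
\[
\alpha=\max_{0\le t\le K}\E\|z_t\|^2<\infty,\qquad b_t=\E\|x_t\|^2 .
\]
We have $b_0=\|W\|_F^2\le\delta n$. The two terms of \eqref{x} are orthogonal in $L^2$, so \eqref{three} and \eqref{fresh} give $b_t\le C\alpha+\delta b_{t-1}$. As $\delta\le1/2$, this yields
\begin{equation}\label{b}
b_t\le C\alpha+\delta^{t+1}n .
\end{equation}

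Unrolling \eqref{z} gives $z_t-R^tz_0=\sum_{i=1}^tR^{t-i}\Phi^\top WN_ix_{i-1}$. Each term has mean zero given $g,N_1,\dots,N_{i-1}$, so the terms are orthogonal in $L^2$. Also $\|R^{t-i}\Phi^\top W\|_F\le C$, because $W$ is symmetric. By \eqref{fresh} and \eqref{b}, for all $t\le K$,
\begin{equation}\label{drift}
\E\|z_t-R^tz_0\|^2\le\frac{C\kappa}n\sum_{i=0}^{K-1}b_i\le C\kappa\Big(\frac{K\alpha}n+\delta\Big)=o(1+\alpha).
\end{equation}
Since $\E\|z_0\|^2=\|W\Phi\|_F^2\le C$, we get $\alpha\le C+o(1+\alpha)$, and therefore $\alpha=O(1)$.

Now \eqref{drift} gives $\E\|z_{K-1}-Jz_0\|^2=o(1)$, and \eqref{b} gives $b_{K-1}=O(1)$. By \eqref{x} and $DJ=J$,
\[
x_K-W\Phi Jz_0=W\Phi D\,(z_{K-1}-Jz_0)+WN_Kx_{K-1}.
\]
The first term has mean square $o(1)$ by \eqref{three}. The second has mean square at most $\delta b_{K-1}=o(1)$ by \eqref{fresh}. As $z_0=\Phi^\top Wg$, the lemma follows.
\end{proof}

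\end{document}
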